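\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cv}{\mathcal{C}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[2]{\| #1 \|_{\W^{#2}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\fat}{\operatorname{fat}}
\newcommand{\linspan}{\operatorname{span}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

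\begin{document}
\title{$L^p$ sampling numbers\\ for multi-layer Barron spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The multi-layer Barron space $\W^L$ consists of the uniform limits on $[0,1]^d$ of ReLU networks
  with $L$ hidden layers, arbitrary width, and bounded path norm.
  We determine how accurately such functions can be recovered from $m$ exact function values.
  For all $d \geq 3$, $L \geq 2$ and $p \in [1,\infty]$, the optimal $L^p$ error
  on the unit ball of $\W^L$ is $m^{-\gamma}$ up to logarithmic factors, where
  \[
    \gamma = \min \Big\{ \alpha_L, \;\;
                         \frac1d + \frac1p - \frac{1/p - 1/d}{d \alpha_{L-1} - 1}, \;\;
                         \frac1d + \frac1p \Big\} ,
  \]
  with $\alpha_1 = \frac12 + \frac{3}{2d}$ and $\alpha_{L+1} = \frac12 + \frac2d - \frac{1}{d \alpha_L}$.
  Minimum norm interpolation at uniformly random points attains this rate.
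  For two hidden layers and $p = 2$, the exponent is $\frac12 + \frac{3}{d(d+1)}$.
\end{abstract}

\section{Introduction}

Barron \cite{Barron} showed that an $\ell^1$ bound on the weights of a shallow neural network
leads to approximation rates that do not degenerate as the input dimension grows.
For deep ReLU networks, the corresponding quantity is the \emph{path norm} \cite{NTS}:
one multiplies the absolute values of the weights along each path through the network,
and sums over all paths.
E and Wojtowytsch \cite{EW} associated with it a scale of Banach spaces
$\W^1 \subset \W^2 \subset \cdots$, indexed by the number of hidden layers.
These are known as multi-layer Barron spaces, neural tree spaces, or deep variation spaces \cite{NN}.

The unit ball of $\W^L$ has Rademacher complexity $\mathcal{O}(m^{-1/2})$ \cite{EW}.
By the optimistic rates of \cite{SST}, its elements can therefore be learned from $m$ noiseless
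random samples with $L^2$ error $m^{-1/2}$, up to logarithms.
This exponent is the same for all depths and dimensions,
and the argument does not show whether it is the true one.
Binev, Bonito, DeVore and Petrova \cite{BBDP} have emphasized the problem of finding optimal recovery rates
for high-dimensional model classes, in particular for those generated by neural networks.
For deep networks, the problem reads:
\begin{equation}
  \tag{$\ast$}\label{eq:Question}
  \parbox{\dimexpr\linewidth-5em}{%
    At which rate can a function of bounded $\W^L$ norm be recovered from $m$ point values,
    and how does this rate depend on the depth, the dimension, and the error norm?}
\end{equation}
We answer \eqref{eq:Question} up to logarithmic factors, for all $L \geq 2$, all $d \geq 3$,
and all $L^p$ norms.

\subsection{Multi-layer Barron spaces and their sampling numbers}

Throughout, $\Omega := [0,1]^d$ and $\varrho(t) := \max \{ t,0 \}$.
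The following definition is that of \cite{EW}, in the convex hull form used in \cite{NN}.

\begin{definition}
  Let $U_0$ be the set of functions $x \mapsto \langle w,x \rangle + b$ on $\Omega$
  with $\| w \|_{\ell^1} + |b| \leq 1$.
  For $L \geq 1$, let $U_L$ be the closed convex hull in $C(\Omega)$ of
  $\{ \pm \varrho(g) \colon g \in U_{L-1} \}$.
  We set $\nm{f}{L} := \inf \{ t > 0 \colon f \in t \, U_L \}$,
  and $\W^L$ is the space of all $f \in C(\Omega)$ for which this norm is finite.
\end{definition}

\begin{definition}
  For $m \in \N$ and $p \in [1,\infty]$, the $m$-th \emph{sampling number} is
  \[
    s_m(\W^L; L^p)
    := \inf_{x_1,\dots,x_m \in \Omega} \;\; \inf_{T : \R^m \to L^p(\Omega)} \;\; \sup_{f \in U_L}
       \big\| f - T(f(x_1),\dots,f(x_m)) \big\|_{L^p} ,
  \]
  with no restriction on the map $T$.
\end{definition}

Let $\Cv$ be the set of convex functions $u : \Omega \to [-1,1]$ that are $1$-Lipschitz
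for the Euclidean norm. It is a compact convex subset of $C(\Omega)$.
The following elementary facts are verified in Appendix~\ref{sec:Appendix}.

\begin{lemma}\label{lem:Basic}
  For every $L \geq 0$:
  \begin{enumerate}
    \item[(a)] $U_L$ is compact, convex and symmetric, and contains the constant $1$.
               Its elements are $1$-Lipschitz and bounded by $1$ in modulus.
    \item[(b)] $\nm{\varrho(f)}{L+1} \leq \nm{f}{L}$ and $\nm{f}{L+1} \leq 2 \nm{f}{L}$.
    \item[(c)] $U_L \subset \Cv - \Cv$.
    \item[(d)] $\nm{fg}{L+1} \leq 8 \big( \| f \|_\infty \nm{g}{L} + \nm{f}{L} \| g \|_\infty \big)$
               for $f,g \in \W^L$.
  \end{enumerate}
\end{lemma}

\subsection{Main result}

From now on, $d \geq 3$. Define
\begin{equation}\label{eq:Alpha}
  \alpha_1 := \frac12 + \frac{3}{2d}
  \qquad \text{and} \qquad
  \alpha_{L+1} := \frac12 + \frac2d - \frac{1}{d \alpha_L} .
\end{equation}
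The map in this recursion is increasing, and it can be written as
$\alpha \mapsto \alpha - (\alpha - \frac12)(\alpha - \frac2d) / \alpha$.
Hence $\max \{ \frac12, \frac2d \} < \alpha_{L+1} < \alpha_L \leq 1$.
For a given $L \geq 2$, we abbreviate
\begin{equation}\label{eq:BetaKappa}
  \beta := 1 - \frac{1}{2 \alpha_{L-1}} \in (0,\tfrac12]
  \qquad \text{and} \qquad
  \kappa := \frac{1}{d \alpha_{L-1} - 1} \in (0,1) ,
\end{equation}
so that $\alpha_L = \frac12 + \frac{2 \beta}{d}$, and we set
\begin{equation}\label{eq:Gamma}
  \gamma_L(p) := \min \Big\{ \alpha_L, \;\; \frac{1 + \kappa}{d} + \frac{1 - \kappa}{p}, \;\;
                             \frac1d + \frac1p \Big\} .
\end{equation}

\begin{theorem}\label{thm:Main}
  Let $d \geq 3$ and $L \geq 2$. There are $C, c > 0$, depending only on $d$ and $L$,
  such that for all $p \in [1,\infty]$ and $m \in \N$,
  \[
    C^{-1} \, [\ln(e+m)]^{-c} \, m^{-\gamma_L(p)}
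    \leq s_m(\W^L; L^p)
    \leq C \, [\ln(e+m)]^{c} \, m^{-\gamma_L(p)} .
  \]
\end{theorem}

\begin{remark*}
  1) Put $p_L := 4 / (1 + 2 \alpha_L) \in (1,2)$.
  The minimum in \eqref{eq:Gamma} is attained by the first term for $p \leq p_L$,
  by the second for $p_L \leq p \leq d$, and by the third for $p \geq d$.
  For $p < d$, the exponent decreases strictly with $L$, so that
  \emph{each further layer makes recovery polynomially harder}.

  \medskip
  2) The case $p = 2$ always lies in the middle range, and
  \[
    \gamma_L(2) = \frac12 + \frac{\alpha_{L-1} - 1/2}{d \alpha_{L-1} - 1} .
  \]
  This exceeds $\frac12$, so the exponent obtained from the Rademacher complexity is never sharp.

  \medskip
  3) By Theorem~\ref{thm:Entropy}, the entropy numbers of $U_L$ decay at least like $m^{-\alpha_L}$
  in every $L^p$, up to logarithms.
  Point samples miss this rate by a power of $m$ as soon as $p > p_L$, and in particular in $L^2$.
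  For example, $\gamma_2(2) = \frac12 + \frac{3}{d(d+1)}$, whereas $\alpha_2 = \frac12 + \frac{6}{d(d+3)}$.

  \medskip
  4) The upper bound holds for independent uniform points and \emph{every} interpolant of bounded norm.
  The lower bound also holds for the expected error of non-adaptive randomized algorithms.
  Thus $\gamma_L(p)$ is also the minimax exponent of noiseless regression with uniform random design.

  \medskip
  5) We do not determine the logarithmic factors, and we do not track how $C$ depends on $d$ and $L$.
  Our chaining estimate uses $\alpha_1 \leq 1$, so the case $d = 2$ is not covered.
  Neither are algorithms that are both adaptive and randomized.
\end{remark*}

\begin{proof}
  The two estimates follow from Theorem~\ref{thm:Upper} and Theorem~\ref{thm:Lower}.
\end{proof}

\subsection{Related work}

\subsubsection{Complexity of norm-bounded networks}

For one hidden layer, $\alpha_1$ is the exponent of the $L^2$ entropy numbers \cite{SiegelXu}
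and of uniform approximation by finite networks \cite{Bach,Siegel}.
For deep networks, the bounds in \cite{NTS,BK,EW,NN} are of Rademacher type,
and their exponents do not depend on the depth.
Nakhleh and Nowak \cite{NN} proved that the spaces $\W^L$ coincide for $d = 1$,
and asked how depth affects the entropy.
Maiale \cite{Maiale} recently showed for $d \geq 2$ that $\W^2$ contains all H\"older functions of smoothness above
$\frac{d+3}{2} - \frac{d-1}{4d+2}$, so that a second layer does increase the entropy.

\subsubsection{Recovery from point samples}

The closest earlier result is due to Bonito, Cohen, Dahmen, DeVore, Petrova and Siegel \cite{Convex}.
They showed that the $L^p$ sampling numbers of the class $\Cv$ have exponent
$\min \{ \frac2d, \frac1d + \frac1p \}$.
Together with Lemma~\ref{lem:Basic}(c), this already gives the upper rate in Theorem~\ref{thm:Main}
for $p \geq d$. For every $p < d$, our exponent is strictly larger than $\frac2d$.
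In $L^2$, combining \cite{SST,Convex} with a single bump function only locates the exponent
between $\max \{ \frac12, \frac2d \}$ and $\frac12 + \frac1d$.
By Theorem~\ref{thm:Main}, neither endpoint is correct.

Sampling bounds for other network classes appear in \cite{BGV},
for fixed architectures with bounded weights,
and in \cite{GV}, for spaces defined by approximation rates.

\subsection{Ideas of the proof and outline}

Section~\ref{sec:Upper} contains the upper bound.
We estimate the fat-shattering dimension of those $f \in U_L$ that vanish on one half of the sample,
and use the other half for a symmetrization argument. The estimate has three ingredients.
\begin{itemize}
  \item Let $u \in \Cv$ and take any $K$ points of the second half.
        We predict the values of $u$ there by convex combinations of its values on the first half,
        with average error about $(mK)^{-1/d}$.
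        This is a counting counterpart of the $L^d$ bound in \cite{Convex}.
        The proof uses polarity, as do Aleksandrov's estimate for the Monge--Amp\`ere measure
        and the count of small Macbeath regions in \cite{AAFM}.
  \item These combinations depend on $u$. Convexity makes the error essentially one-sided, and so linear in $u$.
        The minimax theorem then yields a single linear operator that is small in $L^1$ on all of $\Cv$,
        and hence on every neuron of the last layer.
  \item We bound the Gaussian width of the image of $U_L$ under this operator by chaining,
        interpolating between the $L^1$ bound and the uniform entropy of $U_{L-1}$.
        The same argument controls the entropy by induction on $L$.
\end{itemize}

Section~\ref{sec:Lower} gives one hard distribution for each term in \eqref{eq:Gamma}.
The middle term comes from about $m^\kappa$ narrow spikes on a lattice,
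whose heights are prescribed by a network with $L-1$ hidden layers.
One neuron of the last layer produces all these spikes at once.

\subsection{Notation}

Constants depend only on $d$ and $L$. We write $A \lesssim B$ if $A \leq C B$,
and $A \lessapprox_t B$ if $A \leq C \, [\ln(e+t)]^c \, B$.
The symbol $|\cdot|$ denotes the Euclidean norm or the cardinality,
and $\vol$ is the Lebesgue measure.
A convex body is a compact convex set with non-empty interior.
By John's theorem, it contains an ellipsoid and is contained in an ellipsoid,
both of volume within a factor $d^d$ of its own.

Let $F \subset U_L$ be compact, convex and symmetric, and let $Z \subset \Omega$.
We write $N(F,Z,\eps)$ for the least size of a subset of $F$ that approximates each element of $F$
to within $\eps$, uniformly on $Z$.
We say that $F$ \emph{$\tau$-shatters} a finite set $S$ if $F|_S \supset [-\tau,\tau]^S$,
and $\fat(F,Z,\tau)$ is the largest size of such a set $S \subset Z$.
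This agrees with the usual notion of fat-shattering.%
\footnote{Suppose that for each $\theta \in \{ \pm 1 \}^S$ some $f_\theta \in F$ satisfies
$\theta_s (f_\theta(s) - r_s) \geq \tau$ for all $s \in S$.
The functions $(f_\theta - f_{-\theta})/2 \in F$ show that the support function of $F|_S$
dominates $\tau \| \cdot \|_{\ell^1}$. Hence $F|_S$ contains the cube.}

\section{Upper bounds}\label{sec:Upper}

We first study the prediction of convex functions, then derive a bound on shattering,
and finally apply this bound to the entropy and to random samples.

\subsection{Predicting convex functions by averages}

Let $Y \subset \Omega$ be finite and non-empty. For a probability vector $\lambda$ on $Y$, write
$\lambda(f) := \sum_y \lambda_y f(y)$ and $b(\lambda) := \sum_y \lambda_y \, y$.
For $u \in \Cv$ and $z \in \Omega$, define
\[
  \Gamma(u,z,\lambda) := \lambda(u) - u(z) + 2 \, |b(\lambda) - z|
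  \qquad \text{and} \qquad
  \gap_Y(u,z) := \min_\lambda \Gamma(u,z,\lambda) .
\]
Jensen's inequality gives $\lambda(u) - u(z) \geq u(b(\lambda)) - u(z) \geq - |b(\lambda) - z|$. Therefore
\begin{equation}\label{eq:OneSided}
  u(z) \leq \lambda(u) + |b(\lambda) - z|
  \qquad \text{and} \qquad
  |\lambda(u) - u(z)| \leq \Gamma(u,z,\lambda) \leq 3 \sqrt d .
\end{equation}

For $q \in \R^d$, let $x_q$ be a minimizer of $u - \langle q, \cdot \rangle$ on $\Omega$, and put
\[
  u_q(x) := u(x) - u(x_q) - \langle q, x - x_q \rangle \geq 0 .
\]
This function does not depend on the choice of $x_q$, and it is continuous in $(q,x)$.
We have $\Gamma(u,z,\lambda) = \max_{|q| \leq 2} [\lambda(u_q) - u_q(z)]$,
and the bracket is affine in $\lambda$ and in $q$. By the minimax theorem,
\begin{equation}\label{eq:Dual}
  \gap_Y(u,z) = \max_{|q| \leq 2} \Big[ \min_{y \in Y} u_q(y) - u_q(z) \Big] .
\end{equation}

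In the first lemma, $Y$ may depend on $u$. The argument is that of Bronshtein and Ivanov \cite{BI}.

\begin{lemma}\label{lem:Net}
  For $u \in \Cv$ and an integer $K \geq 2$, there is $Y \subset \Omega$ with $1 \leq |Y| \leq K/2$
  and $\gap_Y(u,z) \lesssim K^{-2/d}$ for all $z \in \Omega$.
\end{lemma}

\begin{proof}
  The points $x_q + q$ with $|q| \leq 2$ lie in a fixed ball.
  We can thus select at most $K/2$ slopes $q'$ such that every $q$ with $|q| \leq 2$ satisfies
  $|(x_q + q) - (x_{q'} + q')| \lesssim K^{-1/d}$ for one of them.
  Let $Y$ consist of the corresponding points $x_{q'}$.
  Since $4 \langle a,a' \rangle \leq |a + a'|^2$,
  \[
    u_q(x_{q'}) \leq u_q(x_{q'}) + u_{q'}(x_q) = \langle q - q', x_q - x_{q'} \rangle \lesssim K^{-2/d} .
  \]
  Now apply \eqref{eq:Dual} and $u_q(z) \geq 0$.
\end{proof}

In the second lemma, the points are fixed in advance.

\begin{lemma}\label{lem:Count}
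  Let $X, Z \subset \Omega$ be finite and non-empty, and let $v, M > 0$. Assume:
  \begin{enumerate}
    \item[(A)] every convex body in $\Omega$ that misses $X$ has volume at most $v$;
    \item[(B)] every convex body in $\Omega$ of volume at most $4^d v$ contains at most $M$ points of $Z$.
  \end{enumerate}
  Then, for all $u \in \Cv$ and $\emptyset \neq S \subset Z$,
  \[
    \frac{1}{|S|} \sum_{s \in S} \gap_X(u,s) \lesssim \Big( \frac{M v}{|S|} \Big)^{1/d} .
  \]
\end{lemma}

\begin{proof}
  For $t > 0$, the section $\Sigma(q,t) := \{ x \in \Omega \colon u_q(x) \leq t \}$ is a convex body.
  Contracting towards $x_q$ shows that $\vol \Sigma(q,4t) \leq 4^d \vol \Sigma(q,t)$.
  Fix $t \in (0,1]$ and a point $z \in Z$ with $\gap_X(u,z) > t$.

  \step{Step 1 (A section that contains $z$ and misses $X$):}
  By \eqref{eq:Dual}, there is $q_1$ with $|q_1| \leq 2$ and $u_{q_1}(y) - u_{q_1}(z) > t$ for all $y \in X$.
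  If $u_{q_1}(z) \leq t$, take $q := q_1$.
  Otherwise, let $q_0$ be a subgradient of $u$ at $z$ with $|q_0| \leq 1$, so that $u_{q_0}(z) = 0$.
  By continuity, some $q \neq q_0$ on the segment $[q_0,q_1]$ satisfies $u_q(z) = t$.
  For $y \in X$, the difference $u_q(y) - u_q(z)$ is affine in $q$, non-negative at $q_0$, and positive at $q_1$.
  Hence $u_q(y) > t$.

  In both cases $|q| \leq 2$, and $\Sigma := \Sigma(q,t)$ contains $z$ and misses $X$.
  By (A), $\vol \Sigma \leq v$.

  \step{Step 2 (Perturbing the slope):}
  Let
  \[
    P := \big\{ h \in \R^d \colon |\langle h, x - x' \rangle| \leq t/2 \text{ for all } x,x' \in \Sigma \big\} .
  \]
  Since $u_q$ is $3$-Lipschitz, $\Sigma$ contains a cube of side $t / (3 \sqrt d)$.
  Thus $|h| \leq 2 \sqrt d$ on $P$.
  Moreover, $\Sigma$ lies in a translate of a centered ellipsoid $\mathcal{E}$ of volume at most $d^d v$.
  Then $P$ contains $\frac t4$ times the polar ellipsoid of $\mathcal{E}$, and so $\vol P \gtrsim t^d / v$.

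  Let $h \in P$ and $q' := q + h$.
  Any $x \in \Omega \setminus \Sigma$ can be written as $x = x_q + \Lambda (x' - x_q)$
  with $\Lambda > 1$ and $u_q(x') = t$. By convexity,
  \[
    u_{q'}(x) \geq u_{q'}(x) - u_{q'}(x_q) = u_q(x) - \langle h, x - x_q \rangle
    \geq \Lambda t - \Lambda t/2 > t/2 .
  \]
  This shows $\Sigma(q',t/2) \subset \Sigma$. In particular $x_{q'} \in \Sigma$, and therefore
  $u_{q'}(z) = u_q(z) - u_q(x_{q'}) - \langle h, z - x_{q'} \rangle \leq 2t$. We have proved
  \begin{equation}\label{eq:Incidence}
    z \in \Sigma(q',2t) \qquad \text{and} \qquad \vol \Sigma(q',2t) \leq 4^d v .
  \end{equation}

  \step{Step 3 (Double counting):}
  Let $n(t)$ be the number of $z \in Z$ with $\gap_X(u,z) > t$.
  For each such $z$, \eqref{eq:Incidence} holds on a set of slopes $q'$ of volume $\gtrsim t^d / v$,
  inside the ball of radius $2 + 2 \sqrt d$.
  By (B), each $q'$ satisfies \eqref{eq:Incidence} for at most $M$ points $z$.
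  Integrating over this ball gives $n(t) \lesssim M v \, t^{-d}$ for $t \leq 1$.
  The bound extends to all $t > 0$, because $n$ is non-increasing and vanishes for $t \geq 3 \sqrt d$. Finally,
  \[
    \frac{1}{|S|} \sum_{s \in S} \gap_X(u,s)
    \leq \int_0^\infty \min \Big\{ 1, \frac{n(t)}{|S|} \Big\} \, dt
    \lesssim \Big( \frac{M v}{|S|} \Big)^{1/d} . \qedhere
  \]
\end{proof}

\subsection{Upper bounds for shattering and entropy}

We will prove the entropy estimate
\begin{equation}\tag{$E_L$}
  \ln N(U_L,\Omega,\eps) \lessapprox_{1/\eps} \eps^{-1/\alpha_L} \qquad \text{for } 0 < \eps \leq 1
\end{equation}
by induction on $L$. The next proposition provides the induction step,
and it is also the main tool for the sampling problem.

\begin{proposition}\label{prop:Key}
  Let $L \geq 2$ and assume $(E_{L-1})$.
  Let $F \subset U_L$ be compact, convex and symmetric,
  and suppose that $F$ $\tau$-shatters a set $S$ of $K \geq 1$ points.
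  Let $\eta > 0$ be such that for each $u \in \Cv$ there is a finite set $\emptyset \neq Y \subset \Omega$ with
  \[
    \frac1K \sum_{s \in S} \gap_Y(u,s) \leq \eta
    \qquad \text{and} \qquad
    \dim \linspan (F|_Y) \leq \frac K2 .
  \]
  Then $\tau \lessapprox_{1/\eta} K^{-1/2} \, \eta^{\beta}$, with $\beta$ as in \eqref{eq:BetaKappa}.
\end{proposition}

\begin{proof}
  \textbf{Step 1 (One operator for all convex functions):}
  By a \emph{scheme} we mean a finite set $Y$ with $\dim \linspan (F|_Y) \leq K/2$,
  together with probability vectors $(\lambda_s)_{s \in S}$ on $Y$.
  Its cost $\Phi(u) := \frac1K \sum_s \Gamma(u,s,\lambda_s)$ is continuous and \emph{affine} in $u$.
  By assumption, the open sets $\{ \Phi < 2 \eta \}$ cover the compact set $\Cv$.
  Choose finitely many schemes $(Y_j, (\lambda_{j,s})_s)$, $j \in I$, with $\min_j \Phi_j < 2 \eta$ on $\Cv$.
  Since $\Cv$ is convex, the minimax theorem gives a probability vector $(a_j)_{j \in I}$ such that
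  $\sum_j a_j \Phi_j \leq 2 \eta$ on $\Cv$.

  Equip $I \times S$ with the probability measure $\nu(j,s) := a_j / K$, and define
  \[
    (R f)(j,s) := f(s) - \lambda_{j,s}(f) \qquad \text{for } f \in C(\Omega) .
  \]
  By \eqref{eq:OneSided}, $\| R u \|_{L^1(\nu)} \leq 2 \eta$ for $u \in \Cv$.
  With Lemma~\ref{lem:Basic}(c), we obtain
  \begin{equation}\label{eq:R}
    \| R f \|_\infty \leq 2 \| f \|_\infty \quad (f \in C(\Omega)),
    \qquad
    \| R f \|_{L^1(\nu)} \leq 4 \eta \quad (f \in U_L) .
  \end{equation}
  For independent standard Gaussians $\xi_{j,s}$, put
  \[
    \Xi(f) := \sum_{j,s} \xi_{j,s} \, \nu(j,s)^{1/2} \, (R f)(j,s)
    \qquad \text{and} \qquad
    w := \EE \sup_{f \in U_L} \Xi(f) .
  \]
  Note that $\Xi(f)$ has variance $\| R f \|_{L^2(\nu)}^2$.

  \step{Step 2 (Bounding $w$ from above):}
  As $\Xi$ is linear and continuous, $w = \EE \sup_{g \in U_{L-1}} |\Xi(\varrho(g))|$.
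  For $i \geq 1$, fix a minimal $2^{-i}$-net of $U_{L-1}$ in the uniform norm.
  Given $g \in U_{L-1}$, let $g_i$ be a nearest element of this net, and let $g_0 := 0$.
  Then $\varrho(g) = \sum_{i \geq 1} D_i$ with $D_i := \varrho(g_i) - \varrho(g_{i-1})$.
  By \eqref{eq:R}, $\| R D_i \|_\infty \leq 6 \cdot 2^{-i}$ and $\| R D_i \|_{L^1(\nu)} \leq 8 \eta$. Hence
  \[
    \| R D_i \|_{L^2(\nu)} \lesssim \min \big\{ 2^{-i}, \, (\eta \, 2^{-i})^{1/2} \big\} .
  \]
  By $(E_{L-1})$, the logarithm of the number of possible $D_i$ is $\lesssim i^{2c} \, 2^{2i(1-\beta)}$ for some $c$.
  The standard bound for the maximum of finitely many Gaussians gives
  \[
    w \lesssim \sum_{i \geq 1, \; 2^{-i} > \eta} i^c \, \eta^{1/2} \, 2^{i (1/2 - \beta)}
             + \sum_{i \geq 1, \; 2^{-i} \leq \eta} i^c \, 2^{-i \beta}
      \lessapprox_{1/\eta} \eta^\beta .
  \]
  The last step used $0 < \beta \leq \frac12$.

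  \step{Step 3 (Bounding $w$ from below):}
  The space $V_j := \{ (\lambda_{j,s}(f))_{s} \colon f \in \linspan F \} \subset \R^S$ has dimension at most $K/2$.
  Let $P_j$ be the orthogonal projection onto $V_j^\perp$, and let $Q := \sum_j a_j P_j$.
  Then $Q$ is positive semidefinite, $0 \leq Q_{ss} \leq 1$, and $\operatorname{tr} Q \geq K/2$.
  For $\theta \in \{ \pm 1 \}^S$, choose $f_\theta \in F$ with $f_\theta|_S = \tau \theta$. Then
  \[
    \| R (f_\theta - f_{\theta'}) \|_{L^2(\nu)}^2
    \geq \frac{\tau^2}{K} \sum_j a_j \, |P_j (\theta - \theta')|^2
    = \frac{\tau^2}{K} \, |Q^{1/2} (\theta - \theta')|^2 .
  \]
  So the increments of $\theta \mapsto \Xi(f_\theta)$ dominate those of
  $\theta \mapsto \tau K^{-1/2} \langle Q^{1/2} \xi, \theta \rangle$, where $\xi$ is standard Gaussian in $\R^S$.
  By the Sudakov--Fernique inequality, the expected maxima are ordered in the same way:
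  \[
    w \geq \frac{\tau}{\sqrt K} \, \EE \| Q^{1/2} \xi \|_{\ell^1}
      = \tau \sqrt{\frac{2}{\pi K}} \, \sum_{s} Q_{ss}^{1/2}
      \geq \tau \sqrt{\frac{K}{2 \pi}} .
  \]
  Together with Step 2, this proves the claim.
\end{proof}

To pass from shattering to covering, we use the theorem of Alon, Ben-David, Cesa-Bianchi and Haussler
\cite{ABCH}; see \cite[Theorem~12.8]{AB}.
For $F$ as above, finite $Z \neq \emptyset$, and $0 < \eps \leq 1$, it gives
\begin{equation}\label{eq:ABCH}
  \ln N(F,Z,\eps) \lesssim \big( 1 + \fat(F,Z,\eps/8) \big) \, \ln^2 ( e |Z| / \eps ) .
\end{equation}

\begin{theorem}\label{thm:Entropy}
  The estimate $(E_L)$ holds for every $L \geq 1$.
\end{theorem}

\begin{proof}
  By \cite[Theorem~3]{Siegel} and rescaling, each $f \in U_1$ is within uniform distance $C n^{-\alpha_1}$
  of a network $\sum_{i=1}^n a_i \, \varrho(\langle w_i, \cdot \rangle + b_i)$
  for which $\sum_i |a_i|$, $|w_i|$ and $|b_i|$ are at most $C$.
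  Take $n \asymp \eps^{-1/\alpha_1}$ and round the $(d+2) n$ parameters to precision $\asymp \eps / n$.
  This proves $(E_1)$.

  Let $L \geq 2$ and assume $(E_{L-1})$. Suppose that $U_L$ $\tau$-shatters $K \geq 2$ points.
  By Lemma~\ref{lem:Net}, Proposition~\ref{prop:Key} applies with $F = U_L$ and $\eta \asymp K^{-2/d}$. Thus
  \[
    \tau \lessapprox_K K^{-1/2 - 2 \beta / d} = K^{-\alpha_L} ,
  \]
  which implies $\fat(U_L,\Omega,\tau) \lessapprox_{1/\tau} \tau^{-1/\alpha_L}$ for $0 < \tau \leq 1$.
  Let $Z$ be an $\frac\eps4$-dense subset of $\Omega$ with $|Z| \lesssim \eps^{-d}$.
  The Lipschitz bound gives $N(U_L,\Omega,\eps) \leq N(U_L,Z,\eps/2)$, and $(E_L)$ follows from \eqref{eq:ABCH}.
\end{proof}

\subsection{Upper bounds for random samples}

\begin{theorem}\label{thm:Upper}
  Let $L \geq 2$, and let $x_1,\dots,x_m$ be independent and uniform in $\Omega$.
  With probability at least $1 - \frac1m$, the following holds.
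  For all $p \in [1,\infty]$ and all $f,g \in \W^L$ that agree at $x_1,\dots,x_m$,
  \[
    \| f - g \|_{L^p} \lessapprox_m m^{-\gamma_L(p)} \, \nm{f - g}{L} .
  \]
\end{theorem}

Mapping the data to any $g \in U_L$ that fits them gives the upper bound in Theorem~\ref{thm:Main}.

\begin{proof}
  By homogeneity, it suffices to bound $\| f \|_{L^p}$ for $f \in U_L$ that vanish at all $x_i$.
  We may assume $m \geq 5$.
  Put $n := \lfloor m/2 \rfloor$, $X := \{ x_1,\dots,x_n \}$, and $z_i := x_{n+i}$ for $i \leq n$.
  Draw further independent uniform points $z_1',\dots,z_n'$, and set
  \[
    Z := \{ z_1,\dots,z_n,z_1',\dots,z_n' \}
    \qquad \text{and} \qquad
    F := \{ f \in U_L \colon f|_X = 0 \} .
  \]

  \step{Step 1 (Geometry of the sample):}
  Ellipsoids have finite VC dimension.
  The relative deviation inequalities of Vapnik and Chervonenkis \cite[Theorem~5.1]{BBL} therefore apply
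  to the empirical measure $\mu$ of $X$, and likewise to that of $Z$.
  They show that with probability at least $1 - m^{-3}$, all ellipsoids $\mathcal{E}$ satisfy
  \[
    \vol(\mathcal{E} \cap \Omega) \leq 2 \mu(\mathcal{E}) + C \, \frac{\ln m}{m}
    \qquad \text{and} \qquad
    \mu(\mathcal{E}) \leq 2 \vol(\mathcal{E} \cap \Omega) + C \, \frac{\ln m}{m} .
  \]
  By John's theorem, there are $v \asymp (\ln m)/m$ and $M \asymp \ln m$ such that each of the conditions
  (A) and (B) of Lemma~\ref{lem:Count} fails with probability at most $m^{-3}$.
  From now on, we condition on a set $X$ that satisfies (A).

  \step{Step 2 (Shattering on $Z$):}
  Assume (B), and let $F$ $\tau$-shatter a set $S \subset Z$ with $K \in \{ 1,\dots,m \}$ points.
  By Lemma~\ref{lem:Count}, Proposition~\ref{prop:Key} applies with $Y = X$ and
  $\eta \asymp (\ln^2 m / (mK))^{1/d}$.

  We also have $\tau \leq \eta$. To see this, choose $f \in F$ with $f = \tau$ on $S$,
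  and write $f = u - \widetilde u$ with $u, \widetilde u \in \Cv$.
  Then $\lambda(u) = \lambda(\widetilde u)$ for every probability vector $\lambda$ on $X$.
  The first inequality in \eqref{eq:OneSided} gives $f(s) \leq \gap_X(\widetilde u,s)$, and we average over $s \in S$.

  The two bounds combine to
  \begin{equation}\label{eq:Psi}
    \tau \leq A \, \psi(K),
    \qquad
    \psi(K) := \min \big\{ (mK)^{-1/d}, \; K^{-1/2} (mK)^{-\beta/d} \big\} ,
  \end{equation}
  with a deterministic factor $A \lessapprox_m 1$.
  Furthermore, if $f \in F$ and $|f(x)| = t > 0$, then $f$ has no zero within distance $t/2$ of $x$,
  and (A) forces $t^d \lesssim v$.
  Since $\psi(1) = m^{-1/d}$, we can enlarge $A$ so that
  \begin{equation}\label{eq:Sup}
    \| f \|_\infty \leq A \, \psi(1) \qquad \text{for all } f \in F .
  \end{equation}

  \step{Step 3 (Symmetrization):}
  Let $t \in \mathcal{D} := \{ 2^{-i} \colon 1 \leq i \leq \lceil \log_2 m \rceil \}$.
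  Let $k(t)$ be the largest $K \in \{ 1,\dots,m \}$ with $t/16 \leq A \psi(K)$, or $0$ if there is none.
  Whenever (B) holds, \eqref{eq:ABCH} and \eqref{eq:Psi} give
  \begin{equation}\label{eq:Cover}
    \ln N(F,Z,t/2) \lesssim (1 + k(t)) \ln^2 m .
  \end{equation}
  Set $\eps_t := C_1 (1 + k(t)) (\ln^2 m) / m$ with a large constant $C_1$.
  Let $\mathcal{B}_t$ be the event that some $f \in F$ vanishes at $z_1,\dots,z_n$
  and has $\vol \{ |f| > t \} > \eps_t$.
  Let $\mathcal{B}_t'$ be the event that some $f \in F$ vanishes at $z_1,\dots,z_n$
  and has $|f(z_i')| > t$ for at least $n \eps_t / 2$ indices $i$.
  Since $n \eps_t \geq 8$, Chebyshev's inequality for the $z_i'$ gives
  $\PP(\mathcal{B}_t) \leq 2 \, \PP(\mathcal{B}_t')$.

  Now exchange each pair $(z_i,z_i')$ independently with probability $\frac12$.
  This changes neither the joint law of the points nor the set $Z$.
  Fix $Z$ satisfying (B), and a net as in \eqref{eq:Cover}.
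  On $\mathcal{B}_t'$, some $\varphi$ in the net satisfies $|\varphi(z_i)| \leq t/2$ for all $i$,
  and $|\varphi(z_i')| > t/2$ for at least $n \eps_t / 2$ indices.
  For fixed $\varphi$, this has probability at most $2^{-n \eps_t / 2}$ over the exchanges.
  For large $C_1$, a union bound thus gives $\PP(\mathcal{B}_t') \leq 2 m^{-3}$, including the failure of (B).

  Altogether, with probability at least $1 - (1 + 4 |\mathcal{D}|) \, m^{-3} \geq 1 - \frac1m$,
  condition (A) holds and no $\mathcal{B}_t$ occurs.

  \step{Step 4 (Summing over the levels):}
  On this event, let $f \in U_L$ vanish at all $x_i$.
  We have $|f| \leq \frac1m + \sum_{t \in \mathcal{D}} 2 t \, \one_{\{ |f| > t \}}$.
  By \eqref{eq:Sup}, the terms with $k(t) = 0$ vanish.
  For the others, $t \leq 16 A \psi(k(t))$ and $\vol \{ |f| > t \} \lessapprox_m k(t)/m$. Consequently,
  \[
    \| f \|_{L^p} \lessapprox_m \frac1m + \max_{1 \leq K \leq m} \psi(K) \, (K/m)^{1/p} .
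  \]
  For $K = m^a$ with $a \in [0,1]$, the expression in the maximum equals $m^{-\chi(a)}$, where
  \[
    \chi(a) = \max \Big\{ \frac{1+a}{d}, \; \frac a2 + \frac{(1+a) \beta}{d} \Big\} + \frac{1-a}{p} .
  \]
  The two entries agree exactly at $a = \kappa$, so $\chi$ is affine on $[0,\kappa]$ and on $[\kappa,1]$.
  The values $\chi(1)$, $\chi(\kappa)$, $\chi(0)$ are the three terms in \eqref{eq:Gamma}.
  Hence $\min \chi = \gamma_L(p) \leq 1$, and the theorem follows.
\end{proof}

\section{Lower bounds}\label{sec:Lower}

We prove the lower bound for a class of algorithms that includes learning from random points.

\begin{definition}
  A \emph{randomized algorithm with $m$ samples} is a family of maps
  \[
    A_\omega(f) = T_\omega \big( f(x_1^\omega),\dots,f(x_m^\omega) \big),
    \qquad x_i^\omega \in \Omega, \quad T_\omega : \R^m \to L^p(\Omega) ,
  \]
  indexed by a probability space, such that $\| f - A_\omega(f) \|_{L^p}$ is jointly measurable
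  in $\omega$ and $f \in U_L$.
  Its \emph{error} is $\sup_{f \in U_L} \EE_\omega \| f - A_\omega(f) \|_{L^p}$.
\end{definition}

\begin{theorem}\label{thm:Lower}
  Let $L \geq 2$ and $p \in [1,\infty]$.
  Let $\mathrm{err}$ denote either $s_m(\W^L;L^p)$ or the error of a randomized algorithm with $m$ samples.
  Then $m^{-\gamma_L(p)} \lessapprox_m \mathrm{err}$.
\end{theorem}

\subsection{Preparations}

We use Bakhvalov's averaging method \cite{Bakhvalov}.
As in the lower bound for the Fourier-analytic Barron space in \cite[Section~3]{V},
we pair functions by reversing the sign of a component that the samples do not see.

\begin{lemma}\label{lem:Pairs}
  Let $\mu$ be a Borel probability measure on $U_L$, and let $\Delta > 0$.
  Suppose that for every $X \subset \Omega$ with $|X| \leq m$ there are random functions $f^+, f^-$,
  both with law $\mu$, and an event $\Good$, such that
  \[
    f^+|_X = f^-|_X \text{ on } \Good
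    \qquad \text{and} \qquad
    \EE \big[ \one_\Good \, \| f^+ - f^- \|_{L^p} \big] \geq \Delta .
  \]
  Then $\mathrm{err} \geq \Delta / 2$.
\end{lemma}

\begin{proof}
  On $\Good$, a deterministic algorithm that samples at $X$ returns the same output for $f^+$ and $f^-$.
  Its two errors then add up to at least $\| f^+ - f^- \|_{L^p}$. This proves the claim for $s_m$.
  It also shows that $\int \| f - A_\omega(f) \|_{L^p} \, d\mu(f) \geq \Delta/2$ for every $\omega$,
  and Tonelli's theorem gives the randomized case.
\end{proof}

Let $e_k(x) := e^{2 \pi i \langle k,x \rangle}$, and let the $\zeta_k$ be independent standard complex Gaussians,
with $\EE |\zeta_k|^2 = 1$. For $J \in \N$, define
\[
  G_J := J^{-d/2} \sum_{k \in \{ 0,\dots,J-1 \}^d} \zeta_k \, e_k .
\]
The Salem--Zygmund estimate \cite[Chapter~6]{Kahane} gives $\EE \| G_J \|_\infty \lesssim \sqrt{\ln(e+J)}$.
For a complex-valued function, the $\W^L$ norm means the sum of the norms of its real and imaginary parts.

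In the next lemma, each new layer multiplies slowly varying amplitudes by plane waves.
Maiale \cite{Maiale} uses a related modulation of ridge functions for two hidden layers.

\begin{lemma}\label{lem:Gaussian}
  For all $L, J \in \N$, we have $\EE \nm{G_J}{L} \lessapprox_J J^{d \alpha_L}$.
\end{lemma}

\begin{proof}
  The Sobolev space $H^{(d+3)/2}(\Omega)$ embeds continuously into $\W^1$ \cite[Theorem~1]{MSX}.
  The expected Sobolev norm of $G_J$ is $\lesssim J^{(d+3)/2}$, which settles $L = 1$.

  Assume the claim for $L$.
  The formula $\phi(t) = \phi(0) + \phi'(0) t + \int_0^1 \phi''(s) \varrho(t - s) \, ds$ on $[0,1]$,
  used with $t = \langle k,x \rangle / \| k \|_{\ell^1}$, shows that
  $\nm{e_k}{L} \lesssim \nm{e_k}{1} \lesssim 1 + |k|^2$ for $k \in \N_0^d$.
  Put $M := \lceil J^{2 / (d \alpha_L)} \rceil \leq J$ and $B := \lceil J/M \rceil$, so that $J \leq BM \leq 2J$.
  Splitting the frequencies into cubes of side $M$ gives
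  \[
    \sum_{k \in \{ 0,\dots,BM-1 \}^d} \zeta_k \, e_k
    = M^{d/2} \sum_{j \in \{ 0,\dots,B-1 \}^d} e_{Mj} \, G_M^{(j)} ,
  \]
  where each $G_M^{(j)}$ has the law of $G_M$.
  By Lemma~\ref{lem:Basic}(d) and the induction hypothesis,
  \[
    \EE \nm{e_{Mj} \, G_M^{(j)}}{L+1}
    \lesssim \EE \nm{G_M}{L} + J^2 \, \EE \| G_M \|_\infty
    \lessapprox_J J^2 .
  \]
  The function $J^{d/2} G_J$ is a conditional expectation of the sum above. By Jensen's inequality,
  \[
    \EE \nm{G_J}{L+1} \lessapprox_J (M/J)^{d/2} B^d J^2
    \lesssim J^{d/2 + 2 - 1/\alpha_L} = J^{d \alpha_{L+1}} . \qedhere
  \]
\end{proof}

We call $E \subset \Omega$ \emph{$J$-periodic} if it has positive volume and is the intersection of $\Omega$
with a measurable set that is invariant under translation by $J^{-1} \Z^d$.

\begin{lemma}\label{lem:Amplitude}
  For $L, J \in \N$, there are $r \in (0,1]$ with $1/r \lessapprox_J 1$ and a random real-valued function $h$ with
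  \[
    \| h \|_\infty \leq 1 \qquad \text{and} \qquad \nm{h}{L} \leq J^{d \alpha_L}
  \]
  for which the following holds.
  For every $X \subset \Omega$ with $|X| \leq J^d / 2$, there are copies $h^+, h^-$ of $h$ and an event $\Good$
  such that $h^+|_X = h^-|_X$ on $\Good$, and such that every $J$-periodic set $E$ satisfies
  \[
    \EE \Big[ \one_\Good \, \frac{1}{\vol E} \int_E |\varrho(h^+) - \varrho(h^-)| \, dx \Big] \geq 2 r .
  \]
\end{lemma}

\begin{proof}
  Write $G := G_J$ and $\| f \|_* := \| f \|_\infty + J^{-d \alpha_L} \nm{f}{L}$.
  Let $\Lambda := 200 \, \EE \| G \|_*$, so that $1 \leq \Lambda \lessapprox_J 1$ by Lemma~\ref{lem:Gaussian}.
  Set $r := 1 / (10 \Lambda)$. Define $h := \Real G / \Lambda$ if $\| G \|_* \leq \Lambda$, and $h := 0$ otherwise.

  Let $\mathcal{T}$ be the complex span of the $e_k$ occurring in $G$, with the inner product of $L^2(\Omega)$.
  The subspace $\mathcal{V}$ of functions vanishing on $X$ has dimension at least $J^d / 2$.
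  Decompose $G = G' + G''$ with $G' \in \mathcal{V}$ and $G'' \perp \mathcal{V}$.
  Both $G^\pm := G'' \pm G'$ have the law of $G$. Let $h^\pm$ be the corresponding copies of $h$,
  and let $\Good$ be the event that both $\| G^\pm \|_* \leq \Lambda$.
  Then $\PP(\Good^c) \leq \frac{1}{100}$. On $\Good$ we have $h^+ - h^- = 2 \Real G' / \Lambda$, which vanishes on $X$.

  Put $V(x) := \EE |G'(x)|^2 \leq \EE |G(x)|^2 = 1$.
  The Fourier coefficients of $\one_E$ are supported in $J \Z^d$,
  so $\int_E |\varphi|^2 = \vol(E) \, \| \varphi \|_{L^2}^2$ for all $\varphi \in \mathcal{T}$.
  Hence the average of $V$ over $E$ equals $J^{-d} \dim \mathcal{V} \geq \frac12$.

  The substitution $G \mapsto -G$ preserves $\Good$, and
  $|\varrho(a) - \varrho(b)| + |\varrho(-a) - \varrho(-b)| = |a - b|$ for $a,b \in \R$.
  As $\Real G'(x)$ is Gaussian with variance $V(x)/2$, we obtain
  \[
    \Lambda \, \EE \big[ \one_\Good \, |\varrho(h^+(x)) - \varrho(h^-(x))| \big]
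    = \EE \big[ \one_\Good \, |\Real G'(x)| \big]
    \geq \frac{V(x)}{\sqrt\pi} - \frac{1}{10 \sqrt2} .
  \]
  The average of the right-hand side over $E$ exceeds $\frac15 = 2 r \Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Lower}}

We apply Lemma~\ref{lem:Pairs} once for each term in \eqref{eq:Gamma}.
In each step, the law $\mu$ is fixed before the set $X$ with $|X| \leq m$ is given.

\step{Step 1 (Oscillation on the whole cube):}
Apply Lemma~\ref{lem:Amplitude} with depth $L$ and $J := \lceil (2m)^{1/d} \rceil$.
Put $f^\pm := J^{-d \alpha_L} h^\pm \in U_L$. Taking $E = \Omega$, we get
\[
  \EE \big[ \one_\Good \, \| f^+ - f^- \|_{L^p} \big] \geq 2 r \, J^{-d \alpha_L} .
\]
Hence $m^{-\alpha_L} \lessapprox_m \mathrm{err}$.

\step{Step 2 (A lattice of spikes):}
Let $J := \lceil m^{\kappa/d} \rceil$ and $\delta := \frac14 m^{-1/d}$, so that $\delta J \leq \frac12$.
Take $h$ and $r$ from Lemma~\ref{lem:Amplitude}, now with depth $L - 1$.
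Let $y$ be uniform in $\Omega$ and independent of $h$. Define
\[
  D_y(x) := \sum_{i=1}^d \operatorname{dist} (x_i - y_i, \, J^{-1} \Z)
  \qquad \text{and} \qquad
  f := \frac{1}{C_2 J} \, \varrho( \delta h - D_y ) ,
\]
where $x_i$ and $y_i$ denote coordinates.
Each summand of $D_y$ is piecewise affine, with slopes $\pm 1$ and at most $2J + 1$ breakpoints.
Thus $\nm{D_y}{L-1} \lesssim \nm{D_y}{1} \lesssim J$.
Since $d \alpha_{L-1} = 1 + 1/\kappa$, we also have $\nm{\delta h}{L-1} \leq J \cdot \delta J^{1/\kappa} \lesssim J$.
So $f \in U_L$ for a suitable constant $C_2$. Let $\mu$ be the law of $f$.

Put $X_y := \{ x \in X \colon D_y(x) < \delta \}$.
Then $\EE |X_y| \leq m (2 \delta J)^d = 2^{-d} J^d$,
so that $|X_y| \leq J^d / 2$ with probability at least $\frac12$.
For such $y$, take $h^\pm$ and $\Good$ from Lemma~\ref{lem:Amplitude}, applied to $X_y$.
For the other $y$, let $h^+ = h^- = h$ and let $\Good$ fail.
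This construction is measurable, because $X_y$ takes finitely many values.
The resulting functions $f^\pm$ have law $\mu$.
Both vanish on $X \setminus X_y$, since $|h^\pm| \leq 1$, and on $\Good$ they agree on $X_y$.

The set $E_y := \{ x \in \Omega \colon D_y(x) \leq r \delta \}$ is $J$-periodic, with volume $(2 r \delta J)^d / d!$.
For $a \in \R$ and $D \geq 0$ we have $0 \leq \varrho(a) - \varrho(a - D) \leq D$. On $E_y$, this gives
\[
  |f^+ - f^-| \geq \frac{\delta}{C_2 J} \Big( |\varrho(h^+) - \varrho(h^-)| - r \Big) .
\]
By H\"older's inequality on $E_y$ and Lemma~\ref{lem:Amplitude},
\[
  \EE \big[ \one_\Good \, \| f^+ - f^- \|_{L^p} \big]
  \geq \frac{r \delta}{2 C_2 J} \Big( \frac{(2 r \delta J)^d}{d!} \Big)^{1/p} .
\]
Here $\delta / J \asymp m^{-(1+\kappa)/d}$ and $(\delta J)^d \asymp m^{-(1-\kappa)}$.
Hence $m^{-(1+\kappa)/d - (1-\kappa)/p} \lessapprox_m \mathrm{err}$.

\step{Step 3 (A single spike):}
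Divide $\Omega$ into $J^d$ congruent cubes, where $J := \lceil (2m)^{1/d} \rceil$.
Let $z$ be the center of a uniformly chosen cube, and let $\theta$ be an independent uniform sign.
We use the pyramid function (see \cite[Example~4]{OWSS}) and set
\[
  f^\pm(x) := \pm \frac{\theta}{1 + 4d} \; \varrho \Big( \frac{1}{2J} - \| x - z \|_{\ell^1} \Big) \cdot 2^{2-L} .
\]
The argument of $\varrho$ has $\W^1$ norm at most $1 + 4d$, so $f^\pm \in U_L$ by Lemma~\ref{lem:Basic}(b).
Let $\Good$ be the event that the interior of the chosen cube misses $X$.
Then $\PP(\Good) \geq \frac12$, and on $\Good$ both functions vanish on $X$.
As $\| f^+ - f^- \|_{L^p} \gtrsim J^{-1 - d/p}$, we get $m^{-1/d - 1/p} \lesssim \mathrm{err}$.

The three steps together prove the theorem. \hfill$\square$

\appendix

\section{Proof of Lemma~\ref{lem:Basic}}\label{sec:Appendix}

(a) The Lipschitz bound and the uniform bound hold on $U_0$.
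They are preserved by $\pm \varrho$, by convex combinations, and by uniform limits.
Compactness follows from the Arzel\`a--Ascoli theorem, and $1 = \varrho(1)$.

\medskip
(b) This follows from the positive homogeneity of $\varrho$ and from $f = \varrho(f) - \varrho(-f)$.

\medskip
(c) The set $\Cv - \Cv$ is compact, convex and symmetric, and it contains $U_0$.
For $u, \widetilde u \in \Cv$ we have $\varrho(u - \widetilde u) = \max \{ u, \widetilde u \} - \widetilde u$,
with $\max \{ u, \widetilde u \} \in \Cv$. The claim follows by induction.

\medskip
(d) For $h \in \W^L$ and $H := \| h \|_\infty \leq \nm{h}{L}$, we have
\[
  h^2 = 2 \int_0^H \big[ \varrho(h - t) + \varrho(-h - t) \big] \, dt ,
\]
with uniformly convergent Riemann sums.
Since $\nm{\pm h - t}{L} \leq 2 \nm{h}{L}$, this gives $\nm{h^2}{L+1} \leq 8 \| h \|_\infty \nm{h}{L}$.
By homogeneity, we may assume $\| f \|_\infty = \| g \|_\infty = 1$.
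The claim then follows from $4 f g = (f+g)^2 - (f-g)^2$. \hfill$\square$

\end{document}
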